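\documentclass{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\eps}{\varepsilon}
\newcommand{\mf}[1]{\mathbf{#1}}
\newcommand{\rad}{\mathrm{rad}}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\title[Convex minimization and normalized solutions]{A convex minimization approach to normalized solutions of competing Schr\"odinger systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short and elementary proof of the theorem of Bartsch and Soave that the system
\[
\begin{cases}
-\Delta u_1-\lambda_1u_1=\mu_1u_1^3+\beta u_2^2u_1 & \text{in $\R^3$}\\
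-\Delta u_2-\lambda_2u_2=\mu_2u_2^3+\beta u_1^2u_2 & \text{in $\R^3$}\\
\|u_1\|_{L^2}=a_1,\quad \|u_2\|_{L^2}=a_2
\end{cases}
\]
has a positive radial solution whenever $\mu_1,\mu_2,a_1,a_2>0$ and $\beta<0$. Squaring the kinetic energy makes the problem coercive. A solution is then found by iterating a convex minimization and using the connectedness of an interval. The same argument gives bounds which are uniform in $\beta$, and extends to any number of competing components.
\end{abstract}

\maketitle

\section{Introduction}

Binary Bose--Einstein condensates, and pairs of incoherent beams in a Kerr medium, are described by the equations
\[
\mathrm{i}\,\partial_t\Psi_j+\Delta\Psi_j+\big(\mu_j|\Psi_j|^2+\beta|\Psi_{3-j}|^2\big)\Psi_j=0,\qquad j=1,2.
\]
The evolution preserves the $L^2$ norm of each component, so it is natural to ask for standing waves $\Psi_j=e^{-\mathrm{i}\lambda_jt}u_j(x)$ for which these norms are given. In dimension three this means finding $\lambda_1,\lambda_2\in\R$ and $u_1,u_2\in H^1(\R^3)$ such that
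\begin{subequations}\label{problem}
\begin{equation}\label{system}
\begin{cases}
-\Delta u_1-\lambda_1u_1=\mu_1u_1^3+\beta u_2^2u_1\\
-\Delta u_2-\lambda_2u_2=\mu_2u_2^3+\beta u_1^2u_2
\end{cases}\quad\text{in $\R^3$},
\end{equation}
\begin{equation}\label{masses}
\int_{\R^3}u_1^2=a_1^2,\qquad\int_{\R^3}u_2^2=a_2^2.
\end{equation}
\end{subequations}
Such \emph{normalized solutions} $\mf u=(u_1,u_2)$ are the critical points, under the constraint \eqref{masses}, of the energy $J=\frac12T-\frac14Q$, where
\[
T(\mf u):=\int_{\R^3}|\nabla u_1|^2+|\nabla u_2|^2,\qquad
Q(\mf u):=\int_{\R^3}\mu_1u_1^4+2\beta u_1^2u_2^2+\mu_2u_2^4 .
\]
For $\mu_1,\mu_2>0$ there are three obstacles. The constrained energy is unbounded from below, the constraint is not weakly closed even among radial functions, and one component may vanish altogether in a limit.

For a single equation the first two obstacles were overcome by Jeanjean \cite{Jea}. Problem \eqref{problem} with $\beta>0$ was studied by minimax methods in \cite{BaJeSo} and by continuation in \cite{BaZhZo}. We are concerned with the competing case, in which there is no ground state (see \cite{MeSz}). The basic existence result here is due to Bartsch and Soave \cite[Theorem 1.1]{BaSo}.

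\begin{theorem}\label{thm: main}
For all $\mu_1,\mu_2,a_1,a_2>0$ and all $\beta<0$, there exist $\lambda_1,\lambda_2<0$ and positive radial functions $\bar u_1,\bar u_2\in H^1(\R^3)$ which solve \eqref{problem}.
\end{theorem}

The proof in \cite{BaSo} establishes a mountain pass geometry for $J$ on the Pohozaev manifold, through a local analysis near the two scalar ground states. It then applies Ghoussoub's minimax principle and passes to a Palais--Smale sequence on the product of the $L^2$-spheres; this step was corrected in \cite{BaSoCor,BaSo2}. Compactness is finally recovered from a decay estimate, a Liouville theorem, and Kwong's uniqueness theorem \cite{Kw}. A different approach to competing systems, by degree theory, was developed by Clapp and Szulkin \cite{ClSz}. It rests on a priori bounds, and for this reason it requires the coupling to be of lower order than the self-interaction, which excludes \eqref{problem}.

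The aim of this paper is to prove Theorem \ref{thm: main} without any of that machinery, except for the Liouville theorem, of which we prove a radial version in a few lines. We replace $J$ by
\[
E(\mf u):=T(\mf u)^2-Q(\mf u),
\]
and the product of spheres by the convex set
\[
\cB:=\big\{\mf u\in H^1_{\rad}(\R^3,\R^2):\ \|u_1\|_{L^2}\le a_1,\ \|u_2\|_{L^2}\le a_2\big\}.
\]
A critical point of $E$ in $\cB$ with nonnegative, nonzero components becomes a solution of \eqref{problem} after a dilation. Moreover, the negative sublevel sets of $E$ in $\cB$ are compact in $L^4$. Writing $E$ as a difference of convex functionals and linearizing the concave part, we obtain a continuous map $\Phi$ which lowers $E$, preserves nonnegativity, and has only critical points as fixed points. Under iteration of $\Phi$ a small component stays small, and the two components are never small together. Hence, on a segment joining $\{u_2=0\}$ to $\{u_1=0\}$, there is a point along whose orbit neither component becomes small. Any limit point of this orbit gives the required solution.

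No scalar solution and no comparison of energy levels enters the argument. As a result, the number of equations plays almost no role, and we also obtain the following extension, which we have not found in the literature for $k\ge3$.

\begin{theorem}\label{thm: many}
Let $k\ge2$ and $a_1,\dots,a_k>0$, and let $(\beta_{ij})$ be a symmetric $k\times k$ matrix with $\beta_{ii}>0$ and $\beta_{ij}\le0$ for $i\ne j$. Then there exist $\lambda_i<0$ and positive radial functions $\bar u_i\in H^1(\R^3)$ such that
\[
-\Delta\bar u_i-\lambda_i\bar u_i=\sum_{j=1}^k\beta_{ij}\bar u_j^2\bar u_i\quad\text{in $\R^3$},\qquad\int_{\R^3}\bar u_i^2=a_i^2,\qquad i=1,\dots,k.
\]
\end{theorem}

\begin{remark}
Several ingredients are borrowed. Working in $L^2$-balls, so that the multipliers come with a sign, is an idea of Bieganowski and Mederski \cite{BiMe} and, for cooperative systems, of Mederski and Schino \cite{MeSc}. Excluding a zero multiplier by a Liouville theorem follows \cite{BaJeSo,BaSo}. The functional $E$ is of Kirchhoff type, and it is well known that Kirchhoff equations are rescalings of local ones, see \cite{Azz}. When $Q>0$, the minimum of $E$ over mass-preserving dilations is $-\frac{27}{256}(T^3/Q^2)^{-2}$, so $E$ is a coercive counterpart of the quotient $T^3/Q^2$ used in \cite{BaSo2}. The map $\Phi$ is one step of the difference-of-convex algorithm from optimization \cite{PhLe}. Finally, looking for critical points outside two basins of attraction is the principle of the method of invariant sets of descending flow \cite{LiSu}; for related arguments in competing systems see \cite{TaTe,WeWe}. Our contribution is to combine these ideas, by means of the estimate in Lemma \ref{lem: trap}. No result from the papers just quoted is used below.
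\end{remark}

\paragraph{\textbf{Organization of the paper}}
Section \ref{sec: reduction} reduces \eqref{problem} to a critical point problem for $E$. Section \ref{sec: existence} solves that problem and so proves Theorem \ref{thm: main}. Section \ref{sec: further} contains two by-products: bounds uniform in $\beta$, and Theorem \ref{thm: many}.

\medskip

\paragraph{\textbf{Notation}}
Integrals without a domain are over $\R^3$, $\|\cdot\|_p$ is the $L^p(\R^3)$ norm, and $H:=H^1_{\rad}(\R^3,\R^2)$. The letter $C$ stands for positive constants, not always the same. For $s>0$ we put $(s\star\mf u)(x):=s^{3/2}\mf u(sx)$. This dilation preserves $L^2$ norms, multiplies $T$ by $s^2$, and multiplies $Q$ by $s^3$. Besides textbook functional analysis and linear elliptic theory, the proof of Theorem \ref{thm: main} uses only the compactness of the embedding $H^1_{\rad}(\R^3)\hookrightarrow L^4(\R^3)$, see \cite{Str}, and the Gagliardo--Nirenberg inequality
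\begin{equation}\label{GN}
\|w\|_4^4\le S\,\|w\|_2\|\nabla w\|_2^3\qquad\text{for all $w\in H^1(\R^3)$}.
\end{equation}

\section{A coercive functional for elliptic systems}\label{sec: reduction}

We call $\mf u\in\cB$ a \emph{critical point of $E$ in $\cB$} if
\begin{equation}\label{critical}
dE(\mf u)[\mf w-\mf u]\ge0\qquad\text{for all $\mf w\in\cB$}.
\end{equation}
The goal of this section is the following reduction.

\begin{proposition}\label{prop: reduction}
Let $\mf u$ be a critical point of $E$ in $\cB$ with $u_i\ge0$ and $u_i\not\equiv0$ for $i=1,2$. Then $\bar{\mf u}:=T(\mf u)^{-1}\star\mf u$ has positive components and solves \eqref{problem} for some $\lambda_1,\lambda_2<0$.
\end{proposition}

We need a radial variant of \cite[Lemma 3.12]{BaSo}, in which exponential decay of the potential is replaced by integrability.

\begin{lemma}\label{lem: Liouville}
Let $V\in L^1(\R^3)$ be radial, continuous and nonnegative. Then no positive radial function $w\in\mathcal C^2(\R^3)\cap H^1(\R^3)$ satisfies $\Delta w\le Vw$ in $\R^3$.
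\end{lemma}

\begin{proof}
Suppose that $w$ does, and let $y(r):=rw(r)$. Then $y''=r\Delta w\le Vy$ and $y\in H^1(1,\infty)$. In particular $y(r)\to0$ as $r\to\infty$, and $y'(r_n)\to0$ along some sequence $r_n\to\infty$. Integrating twice from infinity, we get
\[
-y'(r)\le\int_r^\infty V(t)y(t)\,dt,\qquad y(r)\le\int_r^\infty(t-r)V(t)y(t)\,dt\qquad(r\ge1).
\]
Since $\int_0^\infty t^2V(t)\,dt<\infty$, there is $R\ge1$ with $\int_R^\infty tV(t)\,dt\le\frac12$. Then $\sup_{[R,\infty)}y\le\frac12\sup_{[R,\infty)}y$, which is impossible because this supremum is positive and finite.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop: reduction}]
Let $\{i,j\}=\{1,2\}$, and consider on $H^1_{\rad}(\R^3)$ the linear functional
\[
\ell(\varphi):=\tfrac14\,\partial_{u_i}E(\mf u)[\varphi]=T(\mf u)\int\nabla u_i\cdot\nabla\varphi-\int(\mu_iu_i^3+\beta u_j^2u_i)\varphi .
\]
By \eqref{critical}, $u_i$ minimizes $\ell$ on $\{\|\varphi\|_2\le a_i\}$. If $\|u_i\|_2<a_i$, then $\ell=0$, and we set $\nu_i:=0$. If $\|u_i\|_2=a_i$, the Lagrange multiplier rule gives $\ell(\varphi)=\nu_i\int u_i\varphi$, and $\nu_i\le0$ because $\ell(u_i)\le\ell(0)=0$. In both cases
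\[
-T(\mf u)\Delta u_i-\nu_iu_i=\mu_iu_i^3+\beta u_j^2u_i\qquad\text{in $\R^3$}
\]
(radial test functions suffice, as both sides are rotation invariant). Rescaling, we see that $\bar{\mf u}$ solves \eqref{system} with $\lambda_i:=T(\mf u)^{-3}\nu_i\le0$.

The right-hand sides of \eqref{system} are in $L^2$, so $\bar u_i\in H^2(\R^3)\subset\mathcal C^{0,1/2}(\R^3)$, and $\bar u_i\in\mathcal C^2(\R^3)$ by Schauder theory. The strong maximum principle gives $\bar u_i>0$. If $\lambda_i=0$, then $\Delta\bar u_i\le|\beta|\bar u_j^2\,\bar u_i$, which contradicts Lemma \ref{lem: Liouville} with $V=|\beta|\bar u_j^2$. Thus $\lambda_i<0$. In particular $\nu_i\ne0$, and so $\|\bar u_i\|_2=\|u_i\|_2=a_i$.
\end{proof}

\section{Existence of a normalized solution}\label{sec: existence}

We now find a critical point to which Proposition \ref{prop: reduction} applies. We first select a compact set $\cK$, then construct the map $\Phi:\cK\to\cK$, and finally choose a suitable orbit of $\Phi$.

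\subsection{A compact sublevel set}

Fix nonnegative radial functions $\phi_1,\phi_2\in\mathcal C_c^\infty(\R^3)$ with disjoint supports and $\|\phi_i\|_2=a_i$, and let
\[
\mf p(t):=\big((1-t)\phi_1,\,t\phi_2\big)\in\cB,\qquad t\in[0,1].
\]
The coupling term vanishes at $\mf p(t)$, so $\min_{[0,1]}Q(\mf p(t))>0$. Since
\[
E(s\star\mf p(t))=s^4\,T(\mf p(t))^2-s^3\,Q(\mf p(t)),
\]
we can fix $s,\delta>0$, independent of $\beta$, such that the segment $\gamma(t):=s\star\mf p(t)$, $t\in[0,1]$, lies in
\[
\cK:=\{\mf u\in\cB:\ u_1,u_2\ge0,\ E(\mf u)\le-\delta\}.
\]
\emph{We give $\cK$ the topology of $L^4(\R^3,\R^2)$.} By $\beta<0$ and \eqref{GN}, every $\mf u\in\cK$ satisfies
\begin{equation}\label{chain}
T(\mf u)^2+\delta\le Q(\mf u)\le\sum_i\mu_i\|u_i\|_4^4\le S\Big(\sum_i\mu_ia_i\Big)T(\mf u)^{3/2}.
\end{equation}
Hence there is $\tau>0$, independent of $\beta$, such that
\begin{equation}\label{T bounds}
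\tau\le T(\mf u)\le\tau^{-1}\qquad\text{for all $\mf u\in\cK$}.
\end{equation}

\begin{lemma}\label{lem: compact}
Every sequence in $\cK$ has a subsequence which converges, weakly in $H$ and strongly in $L^4$, to a point of $\cK$.
\end{lemma}

\begin{proof}
By \eqref{T bounds} the sequence is bounded in $H$, so a subsequence converges in both senses. The limit lies in $\cK$ because $T$ and the $L^2$ norms are weakly lower semicontinuous, while $Q$ and the sign conditions pass to the limit in $L^4$.
\end{proof}

\subsection{Construction of a descent map}

Put $m_i:=\mu_i+|\beta|$. Then
\begin{equation}\label{splitting}
E(\mf v)=G(\mf v)-\sum_im_i\int v_i^4,\qquad\text{where}\quad G(\mf v):=T(\mf v)^2+|\beta|\int(v_1^2+v_2^2)^2 .
\end{equation}
The functional $G$ is continuous and strictly convex on $H$, being the square of a positive definite quadratic form plus a convex functional. In particular it is weakly lower semicontinuous. For $\mf u\in\cK$ we linearize the concave part of $E$ at $\mf u$, and consider
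\[
L_{\mf u}(\mf v):=G(\mf v)-4\sum_im_i\int u_i^3v_i .
\]
This functional is also continuous and strictly convex. It is coercive on the closed convex set $\cB$, where $L_{\mf u}(\mf v)\ge T(\mf v)^2-C\,T(\mf v)^{3/8}$ by H\"older's inequality and \eqref{GN}. We may therefore define
\[
\Phi(\mf u):=\text{the unique minimizer of $L_{\mf u}$ on $\cB$}.
\]
Since $dL_{\mf u}(\mf u)=dE(\mf u)$, \emph{every fixed point of $\Phi$ is a critical point of $E$ in $\cB$}.

\begin{lemma}\label{lem: descent}
The map $\Phi$ sends $\cK$ continuously into itself. For $\mf u\in\cK$ and $\mf v=\Phi(\mf u)$,
\begin{equation}\label{descent}
E(\mf v)+\sum_im_i\|v_i-u_i\|_4^4\le E(\mf u).
\end{equation}
\end{lemma}

\begin{proof}
As $u_i\ge0$, replacing $\mf v$ with $(|v_1|,|v_2|)\in\cB$ does not increase $L_{\mf u}$. By uniqueness, $v_1,v_2\ge0$. Next, $L_{\mf u}(\mf v)\le L_{\mf u}(\mf u)$ means that $G(\mf v)-G(\mf u)\le4\sum_im_i\int u_i^3(v_i-u_i)$. Thus, by \eqref{splitting},
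\begin{align*}
E(\mf u)-E(\mf v)&\ge\sum_im_i\int\big(v_i^4-u_i^4-4u_i^3(v_i-u_i)\big)\\
&=\sum_im_i\int(v_i-u_i)^2(v_i^2+2u_iv_i+3u_i^2)\ge\sum_im_i\int(v_i-u_i)^4 .
\end{align*}
This proves \eqref{descent}, and shows that $\mf v\in\cK$.

Now let $\mf u_n\to\mf u$ in $\cK$. By Lemma \ref{lem: compact}, any subsequence of $\Phi(\mf u_n)$ has a further subsequence converging to some $\mf z\in\cK$, weakly in $H$ and strongly in $L^4$. Along it,
\[
L_{\mf u}(\mf z)\le\liminf_nL_{\mf u_n}(\Phi(\mf u_n))\le\lim_nL_{\mf u_n}(\Phi(\mf u))=L_{\mf u}(\Phi(\mf u)).
\]
By uniqueness $\mf z=\Phi(\mf u)$. Hence $\Phi(\mf u_n)\to\Phi(\mf u)$.
\end{proof}

The next lemma is the key point: a small component stays small.

\begin{lemma}\label{lem: trap}
If $\eps>0$ is small enough, then the relatively open sets
\[
\cU_i:=\{\mf u\in\cK:\ \|u_i\|_4<\eps\},\qquad i=1,2,
\]
satisfy $\Phi(\cU_i)\subset\cU_i$ and $\cU_1\cap\cU_2=\emptyset$.
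\end{lemma}

\begin{proof}
Let $\mf u\in\cK$ and $\mf v=\Phi(\mf u)$. Let $\mf w\in\cB$ be obtained from $\mf v$ by replacing $v_i$ with $0$. By minimality $dL_{\mf u}(\mf v)[\mf w-\mf v]\ge0$, that is,
\begin{equation}\label{test}
T(\mf v)\|\nabla v_i\|_2^2+|\beta|\int(v_1^2+v_2^2)v_i^2\le m_i\int u_i^3v_i .
\end{equation}
Since $\mf v\in\cK$, we have $T(\mf v)\ge\tau$. So \eqref{GN}, \eqref{test} and H\"older's inequality give
\[
\|v_i\|_4^{8/3}\le C\|\nabla v_i\|_2^2\le C\|u_i\|_4^3\|v_i\|_4,\qquad\text{whence}\qquad\|v_i\|_4\le C_0\|u_i\|_4^{9/5},
\]
with $C_0$ independent of $\mf u$. Therefore $\Phi(\cU_i)\subset\cU_i$ as soon as $C_0\eps^{4/5}\le1$. By \eqref{chain}, the intersection is empty as soon as $\eps^4\sum_i\mu_i\le\delta$.
\end{proof}

\subsection{Choice of an orbit}

It remains to start the iteration at the right point of the segment $\gamma$.

\begin{proof}[Conclusion of the proof of Theorem \ref{thm: main}]
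For $i=1,2$ let
\begin{equation}\label{basins}
A_i:=\{t:\ \Phi^n(\gamma(t))\in\cU_i\text{ for some $n\ge0$}\}.
\end{equation}
These sets are open in $[0,1]$, since $\gamma$ and $\Phi$ are continuous. They are nonempty, since $1\in A_1$ and $0\in A_2$. They are disjoint by Lemma \ref{lem: trap}, since an orbit which visits both $\cU_1$ and $\cU_2$ would eventually lie in $\cU_1\cap\cU_2$. As $[0,1]$ is connected, there exists $t_*\in[0,1]\setminus(A_1\cup A_2)$.

The orbit $\mf u_n:=\Phi^n(\gamma(t_*))$ stays in the compact set $\cK\setminus(\cU_1\cup\cU_2)$, so a subsequence converges to a point $\mf u$ of this set. The sequence $E(\mf u_n)$ is nonincreasing, and it is bounded from below by \eqref{chain} and \eqref{T bounds}. Hence \eqref{descent} gives $\Phi(\mf u_n)-\mf u_n\to0$ in $L^4$, and by continuity $\Phi(\mf u)=\mf u$. Thus $\mf u$ is a critical point of $E$ in $\cB$, with $u_i\ge0$ and $\|u_i\|_4\ge\eps$ for $i=1,2$. Proposition \ref{prop: reduction} now yields the theorem.
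\end{proof}

\section{Strong competition and systems with many components}\label{sec: further}

\subsection{Bounds uniform in the coupling}

Bartsch and Soave also describe the segregation of their solutions as $\beta\to-\infty$ \cite[Theorem 1.2]{BaSo}. Their construction enters that argument only through a uniform $H^1$ bound, the rest being regularity theory for strongly competing systems, which we do not revisit. We do not claim that our solutions coincide with theirs, but they satisfy such a bound too.

\begin{proposition}
There is $C>0$, independent of $\beta<0$, such that the solutions constructed above satisfy
\[
C^{-1}\le\|\nabla\bar u_i\|_2\le C,\qquad|\lambda_i|+|\beta|\int\bar u_1^2\bar u_2^2\le C,\qquad i=1,2.
\]
\end{proposition}

\begin{proof}
We have $\bar{\mf u}=T(\mf u)^{-1}\star\mf u$ with $\mf u\in\cK$, so $T(\bar{\mf u})=T(\mf u)^{-1}\le\tau^{-1}$ by \eqref{T bounds}. Testing the $i$-th equation with $\bar u_i$ and using \eqref{GN}, we find
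\[
\|\nabla\bar u_i\|_2^2+|\lambda_i|a_i^2+|\beta|\int\bar u_1^2\bar u_2^2=\mu_i\|\bar u_i\|_4^4\le S\mu_ia_i\|\nabla\bar u_i\|_2^3,
\]
which gives the remaining estimates.
\end{proof}

\subsection{Any number of components}

Let $\Sigma:=\{t\in[0,1]^k:\sum_it_i=1\}$. In place of the connectedness of $[0,1]$ we use the Knaster--Kuratowski--Mazurkiewicz lemma \cite{KKM}: \emph{if $D_1,\dots,D_k\subset\Sigma$ are closed, and each $t\in\Sigma$ belongs to some $D_i$ with $t_i>0$, then $\bigcap_iD_i\ne\emptyset$.}

\begin{proof}[Proof of Theorem \ref{thm: many}]
Define $H$, $\cB$ and $T$ with $k$ components, and put $\mu_i:=\beta_{ii}$, $m_i:=\sum_{j=1}^k|\beta_{ij}|$, and
\[
Q(\mf v):=\sum_{i,j}\beta_{ij}\int v_i^2v_j^2,\qquad
G(\mf v):=T(\mf v)^2+\sum_{i<j}|\beta_{ij}|\int(v_i^2+v_j^2)^2 .
\]
Then $E:=T^2-Q$ again satisfies $E(\mf v)=G(\mf v)-\sum_im_i\int v_i^4$. Take $\phi_1,\dots,\phi_k$ as before, with pairwise disjoint supports, and let $\mf p(t):=(t_1\phi_1,\dots,t_k\phi_k)$ for $t\in\Sigma$. Define $\gamma$, $\cK$, $\Phi$ and $\cU_i$ as in Section \ref{sec: existence}.

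Proposition \ref{prop: reduction} holds with the same proof, taking $V=\sum_{j\ne i}|\beta_{ij}|\bar u_j^2$. Lemmas \ref{lem: compact} and \ref{lem: descent} are unchanged. In \eqref{test} the second term becomes $\sum_{j\ne i}|\beta_{ij}|\int(v_i^2+v_j^2)v_i^2$, which is still nonnegative. So the proof of Lemma \ref{lem: trap} gives $\Phi(\cU_i)\subset\cU_i$ for each $i$, and $\bigcap_{i=1}^k\cU_i=\emptyset$.

Consequently the sets $A_i\subset\Sigma$ defined by \eqref{basins} are open, $A_i\supset\{t_i=0\}$, and $\bigcap_iA_i=\emptyset$. Each $t\in\Sigma$ therefore lies in some $D_i:=\Sigma\setminus A_i$, and then $t_i>0$. The Knaster--Kuratowski--Mazurkiewicz lemma provides $t_*\in\Sigma\setminus\bigcup_iA_i$. As in the proof of Theorem \ref{thm: main}, the orbit of $\gamma(t_*)$ accumulates at a fixed point of $\Phi$ in $\cK\setminus\bigcup_i\cU_i$, and a dilation of this fixed point is the desired solution.
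\end{proof}

\begin{thebibliography}{99}

\bibitem{Azz} A. Azzollini, The elliptic Kirchhoff equation in $\R^N$ perturbed by a local nonlinearity, \emph{Differential Integral Equations} 25 (2012), 543--554.

\bibitem{BaJeSo} T. Bartsch, L. Jeanjean and N. Soave, Normalized solutions for a system of coupled cubic Schr\"odinger equations on $\R^3$, \emph{J. Math. Pures Appl.} 106 (2016), 583--614.

\bibitem{BaSo} T. Bartsch and N. Soave, A natural constraint approach to normalized solutions of nonlinear Schr\"odinger equations and systems, \emph{J. Funct. Anal.} 272 (2017), 4998--5037; arXiv:1605.07484.

\bibitem{BaSoCor} T. Bartsch and N. Soave, Correction to ``A natural constraint approach to normalized solutions of nonlinear Schr\"odinger equations and systems'', \emph{J. Funct. Anal.} 275 (2018), 516--521.

\bibitem{BaSo2} T. Bartsch and N. Soave, Multiple normalized solutions for a competing system of Schr\"odinger equations, \emph{Calc. Var. Partial Differential Equations} 58 (2019), Paper No. 22; arXiv:1703.02832.

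\bibitem{BaZhZo} T. Bartsch, X. Zhong and W. Zou, Normalized solutions for a coupled Schr\"odinger system, \emph{Math. Ann.} 380 (2021), 1713--1740.

\bibitem{BiMe} B. Bieganowski and J. Mederski, Normalized ground states of the nonlinear Schr\"odinger equation with at least mass critical growth, \emph{J. Funct. Anal.} 280 (2021), 108989.

\bibitem{ClSz} M. Clapp and A. Szulkin, Normalized solutions to a non-variational Schr\"odinger system, arXiv:2201.09705.

\bibitem{Jea} L. Jeanjean, Existence of solutions with prescribed norm for semilinear elliptic equations, \emph{Nonlinear Anal.} 28 (1997), 1633--1659.

\bibitem{KKM} B. Knaster, C. Kuratowski and S. Mazurkiewicz, Ein Beweis des Fixpunktsatzes f\"ur $n$-dimensionale Simplexe, \emph{Fund. Math.} 14 (1929), 132--137.

\bibitem{Kw} M. K. Kwong, Uniqueness of positive solutions of $\Delta u-u+u^p=0$ in $\R^n$, \emph{Arch. Rational Mech. Anal.} 105 (1989), 243--266.

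\bibitem{LiSu} Z. Liu and J. Sun, Invariant sets of descending flow in critical point theory with applications to nonlinear differential equations, \emph{J. Differential Equations} 172 (2001), 257--299.

\bibitem{MeSc} J. Mederski and J. Schino, Least energy solutions to a cooperative system of Schr\"odinger equations with prescribed $L^2$-bounds: at least $L^2$-critical growth, \emph{Calc. Var. Partial Differential Equations} 61 (2022), Paper No. 10; arXiv:2101.02611.

\bibitem{MeSz} J. Mederski and A. Szulkin, Multiple normalized solutions to a system of nonlinear Schr\"odinger equations, arXiv:2403.16987.

\bibitem{PhLe} T. Pham Dinh and H. A. Le Thi, Convex analysis approach to d.c. programming: theory, algorithms and applications, \emph{Acta Math. Vietnam.} 22 (1997), 289--355.

\bibitem{Str} W. A. Strauss, Existence of solitary waves in higher dimensions, \emph{Comm. Math. Phys.} 55 (1977), 149--162.

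\bibitem{TaTe} H. Tavares and S. Terracini, Sign-changing solutions of competition-diffusion elliptic systems and optimal partition problems, \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 29 (2012), 279--300.

\bibitem{WeWe} J. Wei and T. Weth, Radial solutions and phase separation in a system of two coupled Schr\"odinger equations, \emph{Arch. Ration. Mech. Anal.} 190 (2008), 83--106.

\end{thebibliography}

\end{document}
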